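# The index divides the Euler characteristic: a proof without resolution or alterations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esnault, Levine and Wittenberg proved that, over a henselian discretely valued field with algebraically closed residue field, the index of a proper variety divides the Euler characteristic of every coherent sheaf, up to a power of the residue characteristic. Their proof rests on Gabber's prime-to-$\ell$ alterations. We give a short proof that uses only textbook facts and constructs no regular model.

## 1. Introduction

Throughout, $R$ is a henselian discrete valuation ring with fraction field $K$, uniformizer $\pi$, and algebraically closed residue field $k$ of characteristic $p\ge 0$. If $p=0$, "a power of $p$" means $1$, and every positive integer counts as prime to $p$.

The *index* $\operatorname{ind}(X)$ of a scheme of finite type over a field is the gcd of the degrees of its closed points. It divides the degree of every finite scheme over that field which maps to $X$.

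**Theorem** (Esnault–Levine–Wittenberg). *Let $X$ be a nonempty proper $K$-scheme and $\mathcal E$ a coherent sheaf on $X$.*

*(a) The prime-to-$p$ part of $\operatorname{ind}(X)$ divides $\chi(X,\mathcal E)$. In particular, if $p=0$, then $\operatorname{ind}(X)$ divides $\chi(X,\mathcal E)$.*

*(b) If $X$ is smooth and $p>\dim X+1$, then $\operatorname{ind}(X)$ divides $\chi(X,\mathcal E)$.*

This contains Theorems 1, 2, 3.1 and 3.2 of [ELW]. For $p>0$, part (a) is stated there for $X$ smooth or $R$ excellent. We need neither hypothesis.

### Previous proofs

The proof in [ELW] first treats varieties with a regular proper model over $R$. It reduces to that case using Nagata compactification and Gabber's refinement of de Jong's theorem on alterations [ILO]. If $p=0$, resolution of singularities can be used instead. A further approximation argument handles non-excellent $R$. Kollár's streamlined account [Ko] and Wittenberg's generalization [W] also pass through regular models, as does every proof I know.

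For related questions over tame fields with divisible value group, Kartas [Kar] and Gambardella–Kartas [GK] avoid resolution. They combine compactness with another deep result, Kuhlmann's Ax–Kochen–Ershov theorem [Ku].

### What is new

We replace desingularization by the following statement, which we prove directly.

**Proposition A.** *Let $X$ be a $K$-scheme of finite type, and let $n\geq1$ be a divisor of $\operatorname{ind}(X)$ that is prime to $p$. Let $(F,v)$ be a valued field extension of $K$, of any rank, with residue field $k$. If $X(F)\ne\emptyset$, then $v(\pi)$ is divisible by $n$ in the value group of $F$.*

So $\pi$ is a unit times an $n$th power at each such valuation. By compactness, finitely many rational functions witness this. On the closure of their graph, however singular it is, the special fibre is $n$ times a Cartier divisor. This is the only consequence of regularity that the Euler characteristic computation needs. Resolution, alterations, Nagata compactification, excellence and completion all drop out of the proof.

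### Credits

The filtration argument at the end of §4, and the dévissage and Riemann–Roch arguments of §5, come from [ELW]. They are short, and we give them in full. The use of compactness of the space of valuations goes back to Zariski. Proposition A is a weak form, for zero-cycles, of the Ax–Kochen–Ershov principle, but no model theory is used. The choice of an element of least degree in Lemma 2 is a classical device of Ostrowski and Kaplansky [Kap].

## 2. Standard facts on valuations

Valuations are written additively and may have any rank. We write $\Gamma_L$ for the value group of a valued field $L$, and $L^h$ for its henselization. For (V1)–(V3), see [En] and [EP]. For (V4), see [ZS, Ch. VI, §§4 and 17].

**(V1)** Valuations extend to all field extensions. In an algebraic extension, the quotient of the value groups is torsion and the residue field extension is algebraic. Henselization changes neither the value group nor the residue field. Algebraic extensions of a henselian field are henselian, and the valuation extends to them uniquely, so conjugate elements have equal value. Over a henselian valuation ring, a factorization of the reduction of a monic polynomial into coprime monic factors lifts (Hensel's lemma).

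**(V2)** Let $F/L$ be finite. The valuation of $L$ has finitely many extensions $w$ to $F$, and $F\otimes_LL^h=\prod_w (F,w)^h$. There is an element of $F$ that is integral at every $w$ and has any prescribed residues.

**(V3)** (Ostrowski's lemma.) Let $F/L$ be a finite extension of valued fields, both with residue field $k$. Then $[F^h:L^h]$ equals $[\Gamma_F:\Gamma_L]$ times a power of $p$.

**(V4)** (Chevalley, Zariski.) A homomorphism from a subring of a field $F$ to an algebraically closed field extends to a place of $F$ with values in that field. In particular, every local subring of $F$ is dominated by a valuation ring of $F$. The set of valuation rings of $F$ containing a given subring is quasi-compact for the topology generated by the sets $\{V: f\in V\}$, $f\in F$.

## 3. Proof of Proposition A

We lower the transcendence degree of $F$ by specializing variables. Lemma 1 shows that a specialization only has to respect finitely many inequalities between values.

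**Lemma 1.** *Let $E\supseteq K$ be a henselian valued field, and let $L=E(x)$ be a rational function field in variables $x=(x_1,\dots,x_r)$. Let $F/L$ be finite, and let $v$ be a valuation on $F$ extending that of $E$. Put $\delta=[F^h:L^h]$. Let $X$ be a $K$-scheme of finite type with $X(F)\neq\emptyset$.*

*Then there are finitely many polynomials $s,c_i\in E[x]$, with $s\ne0$ and $v(c_i)>v(s)$, with the following property. If $a\in\overline E^{\,r}$ satisfies*
$$s(a)\ne0\quad\text{and}\quad v(c_i(a))>v(s(a))\ \text{ for all } i, \tag{1}$$
*then the index of $X_{E(a)}$ over $E(a)$ divides $\delta$.*

*Proof.* Let $N=[F:L]$. By (V2), choose $y\in F$ with $v(y)>0$ and with $w(y-1)>0$ for every other extension $w$ of $v|_L$. The characteristic polynomial $P\in L[T]$ of $y$ on $F$ is the product of its characteristic polynomials on the fields $(F,w)^h$ over $L^h$. Conjugates over $L^h$ have equal value. Hence $P$ has integral coefficients and reduces to $T^\delta(T-1)^{N-\delta}$.

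An $F$-point of $X$ is given by a $K$-homomorphism $C\to F$, where $\operatorname{Spec}C$ is an affine open subset of $X$. Choose an $L$-basis of $F$ containing $1$. Let $s\in E[x]\setminus\{0\}$ be a common denominator for:

- the multiplication table of the basis;
- the coordinates of $y$ and of the images of a finite set of generators of $C$;
- the coefficients of $P$.

The $E[x,1/s]$-span $B$ of the basis is then a ring containing $y$ and the image of $C$. Moreover,
$$P=T^\delta(T-1)^{N-\delta}+\sum_{i<N}\frac{c_i}{s}\,T^i,\qquad c_i\in E[x],\quad v(c_i)>v(s).$$

Suppose that $a$ satisfies (1). Substituting $a$ for $x$ turns $B$ into an $N$-dimensional $E(a)$-algebra $B_a$, with a morphism $\operatorname{Spec}B_a\to X_{E(a)}$. By (1), the characteristic polynomial of $y$ on $B_a$ again has integral coefficients and reduces to $T^\delta(T-1)^{N-\delta}$.

By Hensel's lemma, this polynomial is a product $QQ'$ of coprime monic polynomials with $\deg Q=\delta$. The primary decomposition of $B_a$ under multiplication by $y$ shows that $B_a/Q(y)B_a$ has dimension $\delta$. Its spectrum is a finite $E(a)$-scheme of degree $\delta$ mapping to $X_{E(a)}$. ∎

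**Lemma 2.** *Let $E\subset E(x)$ be valued fields with residue field $k$, where $x$ is a single transcendental element. Suppose that $\Gamma_{E(x)}/\Gamma_E$ is torsion. Extend $v$ to an algebraic closure $\Omega$ of $E(x)$, and let $\overline E\subset\Omega$ be the algebraic closure of $E$.*

*For every finite set $S$ of nonzero polynomials over $E$, there is $a\in\overline E$ such that*
$$v(h(a))=v(h(x))\ \text{ for all }h\in S,\qquad\text{and}\qquad \Gamma_{E(a)}\subseteq\Gamma_{E(x)}.$$

*Proof.* Among $0$ and the roots of the members of $S$, choose $z$ with $\rho=v(x-z)$ maximal. The ball
$$\Delta=\{b\in\overline E: v(x-b)>\rho\}$$
contains none of these roots.

The fields $\overline E$ and $\Omega$ have the same value group $\Gamma_E\otimes\mathbf Q$ and the same residue field $k$. So there is $c\in\overline E^\times$ such that $(x-z)/c$ is a unit with residue $1$. Then $z+c\in\Delta$, so $\Delta$ is nonempty. Choose $a\in\Delta$ of least degree over $E$.

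For $b\in\overline E\setminus\Delta$ we have $v(x-a)>\rho\geq v(x-b)$, hence $v(a-b)=v(x-b)$. Factoring into linear factors, we get $v(h(a))=v(h(x))$ for every nonzero polynomial $h$ over $E$ with no root in $\Delta$.

This applies to the members of $S$. By the choice of $a$, it also applies to every nonzero $h$ of degree less than $[E(a):E]$. Every element of $E(a)^\times$ is $h(a)$ for such an $h$, so $\Gamma_{E(a)}\subseteq\Gamma_{E(x)}$. ∎

**Proof of Proposition A.** We may replace $F$ by the subfield generated over $K$ by the coordinates of a point of $X(F)$. So it suffices to treat fields of finite transcendence degree $d$ over $K$. We argue by induction on $d$, and at each step we may assume that $F/K$ is finitely generated.

Suppose that $x_1,\dots,x_r\in F^\times$ and that $v(\pi),v(x_1),\dots,v(x_r)$ are linearly independent over $\mathbf Z$. The nonzero terms $cx^\alpha$ of a polynomial over $K$ then have distinct values, so the value of the polynomial is the least of them. Hence the $x_i$ are algebraically independent over $K$, and $v(\pi),v(x_1),\dots,v(x_r)$ is a basis of $\Gamma_{K(x_1,\dots,x_r)}$. In particular,
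$$\dim_{\mathbf Q}(\Gamma_F\otimes\mathbf Q)\le d+1.$$

**Case 1: equality holds.** This includes the case $d=0$.

Take $r=d$ above. Then $F$ is finite over $K(x_1,\dots,x_d)$, so $\Gamma_F$ is free of rank $d+1$. Choose a basis $\gamma_0,\dots,\gamma_d$ of $\Gamma_F$ with $v(\pi)=m\gamma_0$ and $m\geq1$. We must show that $n\mid m$.

Choose the $x_i$ anew so that $v(x_i)=\gamma_i$ for $1\le i\le d$, and put $L=K(x_1,\dots,x_d)$. Then $[\Gamma_F:\Gamma_L]=m$. By (V3), $\delta=[F^h:L^h]$ is $m$ times a power of $p$. Apply Lemma 1 with $E=K$. Let $\Sigma\subset\Gamma_L$ be the finite set consisting of $0$, $v(\pi)$, and the values of all nonzero terms of $s$ and of the $c_i$.

There is a homomorphism $\lambda:\Gamma_L\to\mathbf Z$ that is strictly increasing on $\Sigma$. Indeed, $0$ is not a rational convex combination of the positive differences of elements of $\Sigma$, so some rational linear form is positive on all these differences.

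Choose also $\lambda_0:\Gamma_L\to\mathbf Z$ with $\lambda_0(v(\pi))=1$. Replacing $\lambda$ by $jn\lambda+\lambda_0$ for a large integer $j$, we may assume that the positive integer $e=\lambda(v(\pi))$ is congruent to $1$ modulo $n$.

Put $\varpi=\pi^{1/e}$ and $a_i=\varpi^{\lambda(\gamma_i)}$. For every term $cx^\alpha$ with $c\in K^\times$,
$$v(ca^\alpha)=\lambda\big(v(cx^\alpha)\big)\,v(\varpi).$$
So in each nonzero polynomial $h$ among $s$ and the $c_i$, the term of least value is still the unique term of least value after the substitution. This gives $v(h(a))=\lambda(v(h))\,v(\varpi)$, and therefore (1) holds.

By Lemma 1, the index of $X_{K(a)}$ divides $\delta$. Since $[K(a):K]$ divides $[K(\varpi):K]=e$, the index of $X$ divides $e\delta$. As $n$ is prime to $e$ and to $p$, it divides $m$.

**Case 2: the inequality is strict.**

We can choose a transcendence basis $x_1,\dots,x_{d-1},x$ of $F/K$ such that $\Gamma_F/\Gamma_{K(x_1,\dots,x_{d-1})}$ is torsion. Let $E$ be the relative algebraic closure of $K(x_1,\dots,x_{d-1})$ in $F^h$. It inherits Hensel's lemma from $F^h$, so it is henselian. Its residue field is $k$.

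We claim that every element of the torsion group $\Gamma_F/\Gamma_E$ has order a power of $p$. Suppose that $\ell\,v(f)=v(c)$, with $\ell\ne p$ prime, $f\in F^\times$ and $c\in E^\times$. The unit $c/f^\ell$ is an $\ell$th power in $F^h$, by Hensel's lemma and because $k$ is algebraically closed. So $c$ has an $\ell$th root in $F^h$. This root lies in $E$ and has value $v(f)$. Thus $\Gamma_F/\Gamma_E$ has no $\ell$-torsion, which proves the claim.

The compositum $FE\subseteq F^h$ is finite over $E(x)$ and has value group $\Gamma_F$. By the claim and (V3), $\delta=[(FE)^h:E(x)^h]$ is a power of $p$. Apply Lemma 1 to $FE/E(x)$, and then Lemma 2 to $s$ and the nonzero $c_i$. We obtain a finite extension $E'=E(a)$ of $E$ with
$$\operatorname{ind}(X_{E'})\mid\delta\qquad\text{and}\qquad\Gamma_{E'}\subseteq\Gamma_F.$$

Let $M$ be the residue field of a closed point of $X_{E'}$. As a valued field, it has residue field $k$. Its transcendence degree over $K$ is $d-1$. By induction, $v(\pi)=n\,v(g)$ for some $g\in M^\times$. Since $E'$ is henselian,
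$$[M:E']\,v(\pi)=n\,v\big(N_{M/E'}(g)\big)\in n\Gamma_{E'}\subseteq n\Gamma_F.$$
The gcd of the degrees $[M:E']$ divides $\delta$, so $\delta\, v(\pi)\in n\Gamma_F$. As $\delta$ is prime to $n$, we conclude that $v(\pi)\in n\Gamma_F$. ∎

## 4. From valuations to Euler characteristics

**Proposition B.** *Let $Z$ be an integral proper $K$-scheme, and let $n\geq 1$ be a divisor of $\operatorname{ind}(Z)$ that is prime to $p$. There is a birational morphism $Z'\to Z$, with $Z'$ integral and projective over $K$, such that $n$ divides $\chi(Z',\mathcal O_{Z'})$.*

*Proof.* Let $F=K(Z)$.

*Step 1: finitely many functions.* Let $V$ be a valuation ring of $F$ containing $R$. We claim that $g^n/\pi\in V^\times$ for some $g\in F^\times$.

If $\pi\in V^\times$, take $g=1$. Otherwise, the residue field of $V$ contains $k$, and by (V4) it has a $k$-valued place that is the identity on $k$. Composing places gives a valuation ring $V'\subseteq V$ of $F$ that dominates $R$ and has residue field $k$. Proposition A gives $g$ with $g^n/\pi\in V'^\times\subseteq V^\times$, as claimed.

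The condition $g^n/\pi\in V^\times$ is open in $V$. By quasi-compactness, there are $g_1,\dots,g_t\in F^\times$ such that, in each valuation ring of $F$ containing $R$, at least one of the elements $u_i=g_i^n/\pi$ is a unit.

*Step 2: their graph.* By Chow's lemma, choose a birational morphism $Z_0\to Z$ with $Z_0\subseteq\mathbf P^N_K$ closed and integral. Let $\Phi\subset F^\times$ be the finite set of all $u_i^{\pm1}$, $g_i$ and $g_i/g_j$. The embedding of $Z_0$ and the functions in $\Phi$ define a morphism
$$\operatorname{Spec}F\longrightarrow\mathbf P^N_R\times_R(\mathbf P^1_R)^{\Phi}.$$
Let $\mathcal Z$ be the closure of its image, with the reduced structure. It is integral, projective and flat over $R$, with function field $F$. Its generic fibre $Z'$ maps birationally to $Z$.

Let $z\in\mathcal Z$, and choose a valuation ring $V_z$ of $F$ dominating $\mathcal O_{\mathcal Z,z}$. Then
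$$\Phi\cap V_z\subseteq\mathcal O_{\mathcal Z,z}. \tag{2}$$
Indeed, each $f\in\Phi$ is a morphism $\mathcal Z\to\mathbf P^1_R$. If $f$ is not regular at $z$, then $1/f$ lies in the maximal ideal at $z$, so $f\notin V_z$.

By Step 1 and (2), the open sets $U_i=\{z: u_i\in\mathcal O_{\mathcal Z,z}^\times\}$ cover $\mathcal Z$. For $z\in U_i$ we have $g_i^n=u_i\pi\in V_z$. Hence $g_i\in V_z$, and $g_i$ is regular at $z$ by (2). In the same way, $(g_i/g_j)^n=u_i/u_j$ shows that $g_i/g_j$ and its inverse are regular on $U_i\cap U_j$. The $g_i$ therefore define an invertible ideal sheaf $\mathcal I\subseteq\mathcal O_{\mathcal Z}$ with
$$\mathcal I^n=\pi\,\mathcal O_{\mathcal Z}.$$

*Step 3: the Euler characteristic.* Let $D$ be the projective $k$-scheme defined by $\mathcal I$, and let $\mathcal L=\mathcal I/\mathcal I^2$. This is a line bundle on $D$, with $\mathcal L^{\otimes j}\cong\mathcal I^j/\mathcal I^{j+1}$ for $j\geq 0$ and $\mathcal L^{\otimes n}\cong\mathcal O_D$.

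For any line bundle on a proper scheme over a field, the Euler characteristic of its $j$th power is a polynomial in $j$ (Snapper; see [Kl, Ch. I, §1]). For $\mathcal L$ this polynomial is periodic, hence constant. Euler characteristics are constant in flat projective families, so
$$\chi(Z',\mathcal O_{Z'})=\chi(\mathcal O_{\mathcal Z}/\mathcal I^n)=\sum_{j=0}^{n-1}\chi(D,\mathcal L^{\otimes j})=n\,\chi(D,\mathcal O_D).\qquad∎$$

## 5. Proof of the Theorem

**(a)** Let $n$ be the prime-to-$p$ part of $\operatorname{ind}(X)$. We use induction on the dimension $d$ of the support of $\mathcal E$, starting from the zero sheaf.

Let $\mathcal G$ be a coherent sheaf whose support has dimension at most $d$. In the Grothendieck group of coherent sheaves, modulo sheaves whose support has dimension less than $d$, we have the standard relation
$$[\mathcal G]=\sum_Z\operatorname{length}(\mathcal G_{\eta_Z})\,[\mathcal O_Z]. \tag{3}$$
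Here $Z$ runs over the $d$-dimensional integral closed subschemes of $X$, and $\eta_Z$ is the generic point of $Z$. By (3) and induction, it suffices to show that $n\mid\chi(Z,\mathcal O_Z)$ for each such $Z$.

Since $n\mid\operatorname{ind}(Z)$, Proposition B gives a proper birational morphism $f:Z'\to Z$ with $n\mid\chi(Z',\mathcal O_{Z'})$. The sheaf $f_*\mathcal O_{Z'}$ has length $1$ at $\eta_Z$, and the higher direct images vanish there. The induction hypothesis, (3) and the Leray spectral sequence give
$$\chi(Z,\mathcal O_Z)\equiv\sum_i(-1)^i\chi(Z,R^if_*\mathcal O_{Z'})=\chi(Z',\mathcal O_{Z'})\equiv0\pmod n.$$

**(b)** By (a), it remains to treat the $p$-part of $\operatorname{ind}(X)$. We may assume that $X$ is connected, of dimension $d<p-1$. Since $X$ is smooth and separated, $\mathcal E$ has a finite resolution by vector bundles, so we may also assume that $\mathcal E$ is a vector bundle.

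The Hirzebruch–Riemann–Roch formula [Fu, Cor. 15.2.1] states that
$$\chi(X,\mathcal E)=\deg\big(\operatorname{ch}(\mathcal E)\operatorname{td}(T_X)\big).$$
Modulo $t^{d+1}$, the series $e^t$ and $t/(1-e^{-t})$ have coefficients in $\mathbf Z[1/(d+1)!]\subseteq\mathbf Z_{(p)}$. Hence $\operatorname{ch}(\mathcal E)\operatorname{td}(T_X)$ is a polynomial in Chern classes with coefficients in $\mathbf Z_{(p)}$.

Thus $\chi(X,\mathcal E)$ is the degree of a zero-cycle with coefficients in $\mathbf Z_{(p)}$, and so it lies in $\operatorname{ind}(X)\,\mathbf Z_{(p)}$. ∎

**Remark.** The hypothesis that $n$ is prime to $p$ is used only in Proposition A, to discard the powers of $p$ in the degrees $\delta$. The argument does not decide the conjecture that the whole index always divides $\chi(X,\mathcal E)$ when $R$ is excellent (see [Ko]).
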